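\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},ref=\roman*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repA}{Theorem~\ref{thm:bound}}
\newtheorem*{repB}{Theorem~\ref{thm:limit}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Nb}{\mathbb{Z}_{\geq 0}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}

\title[Rotor walks and the wired spanning forest]
{Short proofs for rotor walks started from the wired spanning forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan proved that a rotor walk on a transient graph, with rotors drawn from the
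oriented wired uniform spanning forest, visits each vertex no more often on
average than simple random walk does. For vertex-transitive graphs he also
proved that the mean number of visits of $n$ successive walkers tends almost
surely to the Green function. We give short proofs of both theorems. The first
comes from counting unicycles. The second comes from dominating the odometers
by a stationary sequence. This argument needs no estimate on the graph and
works on every transient graph, which answers a question of Chan.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{rotor walk}~\cite{WLB96,PDDK96} is a deterministic walk on a graph $G$.
Every vertex carries an arrow, its \emph{rotor}, that can be turned through the
neighbors of the vertex in a prescribed cyclic order. The walker turns the
rotor beneath it by one position, follows it, and repeats. Throughout, $G$ is
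simple, connected, locally finite and transient, the cyclic orders are
arbitrary, and the walker starts at a fixed vertex $a$.

The initial rotors $\rho$ will be drawn from the \emph{oriented wired uniform
spanning forest} $\mu$~\cite{Pem91,BLPS01}. This is the limit of uniform
spanning trees on larger and larger finite pieces of $G$, with the outside
contracted to a root and all edges directed to that root.

Rotor walks have often been compared with simple random walk; see~\cite{HP10}.
For arbitrary rotors the two can behave very differently: a rotor walk on a
transient graph may be recurrent~\cite{AH12}. Chan~\cite{Cha19} showed that
this does not happen under $\mu$. Write $u(\rho,x)$ for the number of visits of
the rotor walk to $x$, and $\Gc(x)$ for the expected number of visits to $x$ of
simple random walk from $a$.

\begin{theorem}[{\cite[Theorem~1.1]{Cha19}}]\label{thm:bound}
If $\rho$ has law $\mu$, then $\Eb[u(\rho,x)]\leq \Gc(x)$ for every vertex $x$.
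\end{theorem}

The proof in~\cite{Cha19} treats a finite graph by running infinitely many
walks, identifying their long-run average through periodicity, and then
invoking the stationarity of the uniform spanning tree. We replace this by one
count. Every visit to $x$, from every initial tree, uses a different unicycle
at $x$, and the number of such unicycles per tree is the Green function of the
finite graph.

Now release $n$ walkers from $a$, one after another, each using the rotors left
by the previous one. Let $S_n(\rho,x)$ be their total number of visits to $x$.
Schramm's bound \cite[Theorem~10]{HP10}, in the form given
in~\cite[Lemma~5.1]{Cha19}, says that the \emph{occupation rate}
$S_n(\rho,x)/n$ is asymptotically at least $\Gc(x)$ for every $\rho$. Florescu,
Ganguly, Levine and Peres~\cite{FGLP14} asked, in the language of escape rates,
whether some $\rho$ attains this bound. Almost every $\rho$ does.

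\begin{theorem}\label{thm:limit}
If $\rho$ has law $\mu$, then for every vertex $x$,
\[
 \lim_{n\to\infty}\frac{S_n(\rho,x)}{n}=\Gc(x)
 \qquad\text{almost surely and in } L^1.
\]
\end{theorem}

This contains Theorems~1.3, 1.4 and~1.5 of~\cite{Cha19}. There, almost sure
convergence is proved when $G$ is vertex-transitive, or when a single walk
preserves $\mu$. The case of a general transient graph is Question~(2)
in~\cite[Section~9]{Cha19}, and to our knowledge it had remained open.

Two proofs were known for vertex-transitive graphs. The one in~\cite{Cha19}
combines Trofimov's version of Gromov's theorem, heat kernel bounds, a
discrepancy estimate from~\cite{FGLP14}, and the Borel--Cantelli lemma along
geometric subsequences. The one in~\cite{Cha21} shows, with techniques
of J\'arai and Redig~\cite{JR08}, that a walk preserves $\mu$ whenever all trees
of the forest have one end, and then applies the ergodic theorem. That route
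cannot cover all graphs, because $\mu$ is not always
preserved~\cite[Figure~1]{Cha19}. Particular configurations attaining Schramm's
bound were constructed for trees in~\cite{AH11}, for $\mathbb{Z}^d$
in~\cite{He14}, and for all graphs in~\cite{Cha20}.

Our observation is that the odometers of the successive walkers need not be
stationary; it is enough that their sums are dominated by those of a stationary
sequence of mean at most $\Gc$. On a finite graph the odometers form such a
sequence themselves. Any subsequential limit of these sequences is again
stationary, and it dominates by the least action principle. The ergodic theorem
then gives the upper bound that matches Schramm's.

The remaining theorem of~\cite[Section~1]{Cha19} follows in a few lines from
the same construction. Let $\sigma(\rho)$ be the rotor configuration that the
first walker leaves behind.

\begin{theorem}[{\cite[Theorem~1.2]{Cha19}}]\label{thm:stationary}
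Let $\rho$ have law $\mu$. Then $\sigma(\rho)$ has law $\mu$ if and only if
$\Eb[u(\rho,x)]=\Gc(x)$ for every vertex $x$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:finite} counts
unicycles, and Section~\ref{sec:wsf} deduces Theorem~\ref{thm:bound}.
Theorems~\ref{thm:limit} and~\ref{thm:stationary} are proved in
Sections~\ref{sec:rate} and~\ref{sec:stationary}. Section~\ref{sec:open} has
two questions.

\begin{remark}
Beyond elementary probability, we quote only the existence of $\mu$ and
Birkhoff's ergodic theorem. Several ingredients that we prove are nevertheless
known. That a rotor step permutes unicycles is from~\cite{PDDK96}
and~\cite[Section~3]{HLM08}. Their count is a form of the Markov chain tree
theorem~\cite{AT89}, which Pham~\cite{Pha15} related to rotor orbits. The least
action principle goes back to the argument of Diaconis and Fulton~\cite{DF91};
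see~\cite{FL13,BL16}. From~\cite{Cha19} we keep the passage from finite to
infinite graphs, and the idea of playing Schramm's bound against an upper bound
in expectation. Building a stationary sequence as a weak limit in order to
apply Birkhoff's theorem is a device used by Liggett~\cite{Lig85} for the
subadditive ergodic theorem.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $V$ be the vertex set of $G$, and write $x\sim y$ for adjacency. For each
$x\in V$ fix a permutation $\tau_x$ of the neighbors of $x$ that consists of a
single cycle. A \emph{rotor configuration} on $K\subseteq V$ chooses a neighbor
$\rho(x)$ of each $x\in K$; we view it as the set of directed edges
$x\to\rho(x)$. A walker at $x$ replaces $\rho(x)$ by $\tau_x\rho(x)$ and moves
to that vertex. Thus, if the initial configuration is $\rho$, the $j$-th
departure from $x$ goes to $\tau_x^{j}\rho(x)$.

\begin{definition}[Odometer and final configuration]
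For a configuration $\rho$ on $V$, the \emph{odometer} $u(\rho,x)$ counts the
times $t\geq 0$ at which the walker started at $a$ is at $x$. The walk is
\emph{transient} if $u(\rho,x)<\infty$ for all $x$. In that case its
\emph{final configuration} is $\sigma(\rho)(x):=\tau_x^{u(\rho,x)}\rho(x)$. We
put
\[
 S_n(\rho,x):=\sum_{i=0}^{n-1}u(\sigma^i(\rho),x)
\]
if these $n$ walks are all transient, and $S_n(\rho,x):=\infty$ otherwise.
\end{definition}

\begin{definition}[Green function]
Let $P$ be the transition matrix of simple random walk, so that
$P(y,x)=1/\deg(y)$ for $x\sim y$. Functions on $V$ are treated as row vectors,
and $\delta_a$ is the indicator of $a$. The \emph{Green function} is
$\Gc:=\sum_{t\geq0}\delta_aP^t$. It is finite because $G$ is transient.
\end{definition}

\begin{definition}[Oriented wired uniform spanning forest]\label{def:wsf}
For finite $K\subseteq V$, let $\Fc_K$ be the set of configurations on $K$
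without directed cycles, and let $\mu_K$ be the uniform measure on $\Fc_K$.
(These are the spanning trees of $G$ with $V\setminus K$ contracted to a root.)
Fix finite connected sets $K_1\subseteq K_2\subseteq\cdots$ that contain $a$
and have union $V$. Then $\mu$ is the probability measure on configurations on
$V$ such that, for every finite $A\subseteq V$, the law of the rotors in $A$
under $\mu_{K_R}$ converges to their law under $\mu$ as $R\to\infty$.
\end{definition}

On a transient graph this limit exists and is the same for all choices of the
sets $K_R$; see~\cite[Theorem~5.1]{BLPS01} and its proof.

\section{Rotor walks on finite graphs}\label{sec:finite}

In this section $K$ is a finite set containing $a$, and the walker is stopped
as soon as it leaves $K$. Write $u_K(\rho,\cdot)$ for the odometer of the
stopped walk, set to zero outside $K$, and $\sigma_K(\rho)$ for its final
configuration.

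\begin{proposition}\label{prop:finite}
The walk leaves $K$ for every $\rho\in\Fc_K$, and $\sigma_K$ is a permutation
of $\Fc_K$. If $\rho$ has law $\mu_K$, then $\Eb[u_K(\rho,x)]\leq\Gc(x)$ for
all $x$.
\end{proposition}

\begin{proof}
Contract $V\setminus K$ to a vertex $z$, keeping parallel edges, and give $z$
the single outgoing edge $z\to a$. A configuration $\rho$ on $K$ is now a
directed graph on $K\cup\{z\}$ with all outdegrees equal to one. So it has at
least one directed cycle, and distinct cycles are disjoint. Call $(x,\rho)$ a
\emph{unicycle at $x$} if every directed cycle of $\rho$ passes through $x$;
there is then exactly one cycle. This condition does not involve the rotor at
$x$. The unicycles at $z$ are the pairs $(z,\rho)$ with $\rho\in\Fc_K$.

Let $T(x,\rho)=(x',\rho')$ be one step of the rotor walk, where a walker at $z$
just moves to $a$. If $(x,\rho)$ is a unicycle, then so is $(x,\rho')$, and its
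cycle contains the edge $x\to x'$. Hence $(x',\rho')$ is a unicycle. It
determines $x$, as the predecessor of $x'$ on the cycle, and then $\rho$, by
turning the rotor at $x$ back. So $T$ is a permutation of the finite set of
unicycles.

The $T$-orbit of $(z,\rho)$ therefore comes back to $z$. Until it does, it runs
the stopped walk from $a$, and it arrives at $(z,\sigma_K(\rho))$. Thus
$\sigma_K$ is a first return map of $T$, and so is a permutation. These
excursions from $z$ use each unicycle at $x\in K$ at most once in total. Writing
$m(x)$ for the number of unicycles at $x$, we get
\begin{equation}\label{eq:count}
 \sum_{\rho\in\Fc_K}u_K(\rho,x)\leq m(x).
\end{equation}

The unicycles at $y\in K$ are divided equally among the $\deg(y)$ positions of
the rotor at $y$, so $T$ sends $m(y)P(y,x)$ of them to $x\in K$. It sends the
$|\Fc_K|$ unicycles at $z$ to $a$. As $T$ is a bijection,
\[
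 m=|\Fc_K|\,\delta_a+mP_K \qquad\text{on } K,
\]
where $P_K$ is the restriction of $P$ to $K\times K$. Simple random walk leaves
$K$ almost surely, so $P_K^t\to0$, and iteration gives
$m=|\Fc_K|\sum_{t\geq0}\delta_aP_K^t\leq|\Fc_K|\,\Gc$. Now divide
\eqref{eq:count} by $|\Fc_K|$.
\end{proof}

\section{Wired spanning forest and rotor walks}\label{sec:wsf}

We can already prove the first theorem, which we recall.

\begin{repA}
If $\rho$ has law $\mu$, then $\Eb[u(\rho,x)]\leq \Gc(x)$ for every vertex $x$.
\end{repA}

\begin{proof}
Let $v_t(\rho)$ be the number of visits to $x$ up to time $t$. It depends only
on the rotors in the ball of radius $t$ about $a$, and
$v_t(\rho)\leq u_K(\rho,x)$ whenever $K$ contains that ball. By
Definition~\ref{def:wsf} and Proposition~\ref{prop:finite},
\[
 \Eb_{\mu}[v_t]=\lim_{R\to\infty}\Eb_{\mu_{K_R}}[v_t]\leq\Gc(x).
\]
Let $t\to\infty$ and use monotone convergence.
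\end{proof}

\section{Convergence of occupation rates}\label{sec:rate}

This section proves the second theorem.

\begin{repB}
If $\rho$ has law $\mu$, then $S_n(\rho,x)/n\to\Gc(x)$ almost surely and in
$L^1$, for every vertex $x$.
\end{repB}

Both the upper and the lower bound come from one local identity. Say that
$f:V\to\Nb$ is \emph{$(\rho,n)$-balanced at $x$} if
\begin{equation}\label{eq:balance}
 f(x)=n\,\delta_a(x)+\sum_{y\sim x}
 \bigl|\{\,1\leq j\leq f(y) : \tau_y^{j}\rho(y)=x\,\}\bigr|.
\end{equation}
Each visit to $x$ is either the start of a walk or an arrival from a neighbor.
Hence $S_n(\rho,\cdot)$, when finite, is $(\rho,n)$-balanced at every vertex.
For the same reason, the total odometer of $n$ successive walks stopped on
leaving $K$ is $(\rho,n)$-balanced at every vertex of $K$.

\begin{lemma}[Schramm's bound]\label{lem:lower}
For every $\rho$ and $x$, we have $\liminf_n S_n(\rho,x)/n\geq\Gc(x)$.
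\end{lemma}

\begin{proof}
We may assume that every $S_n$ is finite. The term of $y$ in
\eqref{eq:balance} is at least $f(y)/\deg(y)-1$, so
$S_n\geq n\delta_a+S_nP-\deg$. Therefore $h:=\liminf_n S_n/n$, with values in
$[0,\infty]$, satisfies $h\geq\delta_a+hP$. Iterating gives
$h\geq\sum_{t\geq0}\delta_aP^t=\Gc$.
\end{proof}

\begin{lemma}[Least action principle]\label{lem:least}
If $f:V\to\Nb$ is $(\rho,n)$-balanced at every vertex, then
$S_n(\rho,\cdot)\leq f$.
\end{lemma}

\begin{proof}
Run the $n$ walks in turn and keep a cumulative count of visits. A walk during
which all counts stay at most $f$ is transient, so the next walk is defined.
Suppose that some count exceeds $f$. Take the first walk in which this happens,
and the first such time in that walk, and let $x$ be the position of the
walker. So far at most $n$ walks have started, and each vertex $y$ has been
left at most $f(y)$ times. The number of visits to $x$, the present one
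included, is thus at most the right side of \eqref{eq:balance}. This equals
$f(x)$, a contradiction.
\end{proof}

We now construct the dominating sequence. Part~(\ref{it:law}) below is needed
only for Theorem~\ref{thm:stationary}.

\begin{proposition}\label{prop:dominate}
There exist, on a common probability space, a configuration $\rho$ with law
$\mu$ and random functions $U_0,U_1,\ldots:V\to\Nb$ such that
\begin{enumerate}
\item\label{it:stat} the sequence $(U_i)_{i\geq0}$ is stationary, and
 $\Eb[U_0(x)]\leq\Gc(x)$ for all $x$;
\item\label{it:dom} almost surely, $S_n(\rho,\cdot)\leq U_0+\cdots+U_{n-1}$ for
 all $n\geq1$;
\item\label{it:law} the configuration $x\mapsto\tau_x^{U_0(x)}\rho(x)$ has law
 $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Draw $\rho^R$ from $\mu_{K_R}$, with arbitrary fixed rotors outside $K_R$, and
let
\[
 U^R_i:=u_{K_R}\bigl(\sigma_{K_R}^{\,i}(\rho^R),\cdot\bigr),\qquad i\geq0.
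\]
By Proposition~\ref{prop:finite}, $(U_i^R)_{i\geq 0}$ is stationary and
$\Eb[U_i^R(x)]\leq\Gc(x)$. So each of the countably many discrete variables
$\rho^R(x)$ and $U_i^R(x)$ is tight as $R$ varies. Pass to a subsequence along
which they converge jointly in law, and call the limit $(\rho,U_0,U_1,\ldots)$.
Since the variables are discrete, the probability of any event involving
finitely many of them converges. In particular $\rho$ has law $\mu$ and $(U_i)$
is stationary. Fatou's lemma gives the rest of~(\ref{it:stat}).

Fix $n$ and $x$. Once $x\in K_R$, the function $U_0^R+\cdots+U_{n-1}^R$ is
$(\rho^R,n)$-balanced at $x$. This event involves finitely many variables, so
it has probability one in the limit too. Hence, almost surely,
$U_0+\cdots+U_{n-1}$ is $(\rho,n)$-balanced at $x$ for all $n$ and $x$, and
Lemma~\ref{lem:least} gives~(\ref{it:dom}).

Finally, on $K_R$ the configuration $x\mapsto\tau_x^{U^R_0(x)}\rho^R(x)$ is
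$\sigma_{K_R}(\rho^R)$, which has law $\mu_{K_R}$. Taking the limit on each
finite set of vertices gives~(\ref{it:law}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Birkhoff's theorem states that the averages of a stationary integrable
sequence, ergodic or not, converge almost surely to a limit with the same mean.
Let $\overline U$ be this limit for the sequence $(U_i(x))_{i\geq0}$ of
Proposition~\ref{prop:dominate}. By Lemma~\ref{lem:lower} and
Proposition~\ref{prop:dominate}(\ref{it:dom}), almost surely
\[
 \Gc(x)\leq\liminf_{n\to\infty}\frac{S_n(\rho,x)}{n}
 \leq\limsup_{n\to\infty}\frac{S_n(\rho,x)}{n}\leq\overline U.
\]
But $\Eb[\overline U]=\Eb[U_0(x)]\leq\Gc(x)$, so all four terms are almost
surely equal.

Proposition~\ref{prop:dominate} also gives $\Eb[S_n(\rho,x)/n]\leq\Gc(x)$.
Therefore
\[
 \Eb\left|\frac{S_n(\rho,x)}{n}-\Gc(x)\right|
 \leq 2\,\Eb\left[\Bigl(\Gc(x)-\frac{S_n(\rho,x)}{n}\Bigr)^{+}\right],
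\]
and the right side tends to $0$ by bounded convergence.
\end{proof}

\section{Rotor walk stationarity}\label{sec:stationary}

By Theorem~\ref{thm:bound}, $\sigma(\rho)$ is defined for $\mu$-almost every
$\rho$. We show that $\sigma$ preserves $\mu$ exactly when that theorem is an
equality.

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
If $\sigma$ preserves $\mu$, then $\Eb[u(\rho,x)]=\Eb[S_n(\rho,x)/n]$ for all
$n$, and the right side tends to $\Gc(x)$ by Theorem~\ref{thm:limit}.

Conversely, suppose that $\Eb[u(\rho,x)]=\Gc(x)$ for all $x$. In
Proposition~\ref{prop:dominate} we have $u(\rho,\cdot)\leq U_0$ and
$\Eb[U_0]\leq\Gc$, so $u(\rho,\cdot)=U_0$ almost surely. Then $\sigma(\rho)$ is
the configuration in part~(\ref{it:law}), which has law $\mu$.
\end{proof}

\section{Some open questions}\label{sec:open}

\begin{enumerate}[label=(\arabic*)]
\item Our proof of Theorem~\ref{thm:limit} gives no rate. How large is
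 $S_n(\rho,x)-n\Gc(x)$, for instance on graphs of bounded degree?
\item For which graphs is $U_0=u(\rho,\cdot)$ in
 Proposition~\ref{prop:dominate}? By Section~\ref{sec:stationary}, this happens
 exactly when $\sigma$ preserves $\mu$. Chan~\cite{Cha21} shows that it
 suffices for every tree of the forest to have one end, and asks whether this
 condition is necessary.
\end{enumerate}

\end{document}
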